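\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Mat}{{\mathbf{M}}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\vvv}{|\!|\!|}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[A short proof of the structure theorem for Mather sets]{A short proof of the structure theorem for Mather sets of sequences of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mather set of a compact set of $d\times d$ matrices is the union of the supports of those shift-invariant measures whose Lyapunov exponent is the logarithm of the joint spectral radius. We give a short, self-contained proof of I.~D.~Morris's structure theorem for this set, in its full generality. The original proof is an induction on the dimension which uses block triangularisation, the subadditive ergodic theorem and ergodic decomposition. We replace these with one application of Fatou's lemma, which shows that a limit of almost extremal operator norms, taken on the algebra generated by the matrices, can stand in for an extremal norm.
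\end{abstract}
\maketitle

\section{Introduction}

Let $\|\cdot\|$ denote the Euclidean norm on $\mathbb{C}^d$ and the corresponding operator norm on the algebra $\Mat_d(\mathbb{C})$ of complex $d\times d$ matrices. Gelfand's formula expresses the spectral radius of a matrix $B$ as $\rho(B)=\lim_{n\to\infty}\|B^n\|^{1/n}$. Its counterpart for a nonempty compact set $\mathsf{A}\subset\Mat_d(\mathbb{C})$ is the \emph{joint spectral radius} of G.-C.~Rota and G.~Strang \cite{RS},
\[\varrho(\mathsf{A}):=\lim_{n\to\infty}\max\left\{\|B_n\cdots B_1\|^{\frac1n}\colon B_1,\ldots,B_n\in\mathsf{A}\right\}.\]
This growth rate need not be realised by any periodic sequence of matrices \cite{BM}. I.~D.~Morris \cite[Theorem 2.3]{Mo} showed that the sequences and invariant measures which do realise it are nonetheless governed by a single compact invariant set, the \emph{Mather set}. His result is restated below as Theorem \ref{struc}.

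The main difficulty in that theorem is that $\mathsf{A}$ may have no \emph{extremal norm}, that is, no norm on $\mathbb{C}^d$ for which every element of $\mathsf{A}$ has operator norm at most $\varrho(\mathsf{A})$. Morris first treats the case in which such a norm exists, and then argues by induction on $d$. The induction step requires a specially chosen block triangularisation \cite[Proposition 3.1]{Mo}; a comparison between the Lyapunov exponent of an ergodic measure and those of the diagonal blocks, obtained from the subadditive ergodic theorem in both directions of time \cite[Proposition 3.4]{Mo}; and two applications of Choquet's theorem. The related proofs known to us follow the same plan. X.~Dai, Y.~Huang and M.~Xiao \cite{DHX} study periodic points in the supports of maximising measures by reducing to an irreducible block, and J.~Bochi and E.~Garibaldi \cite[\S7.1]{BG} prove an analogue of Theorem \ref{struc}(ii) for strongly bunched cocycles by induction over invariant subbundles.

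In this article we prove the whole theorem without triangularisation, induction on the dimension, or any ergodic theorem. Suppose that $\varrho(\mathsf{A})=1$. Rota and Strang showed that there are operator norms $\|\cdot\|_k$ which are at most $e^{1/k}$ on $\mathsf{A}$. These may diverge as $k\to\infty$, but they remain bounded on each product of elements of $\mathsf{A}$, and hence on each linear combination of products. Their upper limit is therefore a seminorm on the algebra generated by $\mathsf{A}$. Fatou's lemma shows that this seminorm equals $1$ on every product which occurs in the Mather set, and this is all that the proof needs from an extremal norm.

\section{Notation and statement of the main theorem}

We follow the terminology of \cite{Mo}. Write $\mathsf{A}=\{A_i\colon i\in\mathcal{I}\}$, where the \emph{index set} $\mathcal{I}$ is a compact metric space and the map $i\mapsto A_i$ is continuous but not necessarily injective. Let $\sigma$ be the shift on the compact metrisable space $\Sigma:=\mathcal{I}^{\mathbb{N}}$, and let $\mathcal{M}_\sigma$ be the set of $\sigma$-invariant Borel probability measures on $\Sigma$. For $x\in\Sigma$ put $\cL(x,0):=I$ and $\cL(x,n):=A_{x_n}\cdots A_{x_1}$. These matrices depend continuously on $x$, and
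\begin{equation}\label{cocycle}
\cL(x,n+m)=\cL(\sigma^nx,m)\cL(x,n)\qquad(n,m\geq0).
\end{equation}
We use the same symbol for a norm and for its operator norm, and we set $\log0:=-\infty$.

A measure $\mu\in\mathcal{M}_\sigma$ is \emph{maximising} if
\[\inf_{n\geq1}\frac1n\int\log\|\cL(x,n)\|\,d\mu(x)=\log\varrho(\mathsf{A}),\]
and the \emph{Mather set} $Z_{\mathsf{A}}\subseteq\Sigma$ is the union of the supports of all maximising measures. A point $x\in\Sigma$ is \emph{strongly extremal} if $\inf_{n\geq1}\varrho(\mathsf{A})^{-n}\|\cL(x,n)\|>0$, \emph{weakly extremal} if $\|\cL(x,n)\|^{1/n}\to\varrho(\mathsf{A})$, and \emph{recurrent} if $\sigma^{n_j}x\to x$ for some sequence $n_j\to\infty$.

\begin{theorem}[Morris]\label{struc}
For every compact set $\mathsf{A}\subset\Mat_d(\mathbb{C})$ with $\varrho(\mathsf{A})>0$, and every index set for $\mathsf{A}$, the following hold.
\begin{enumerate}
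\item
There exists $\hat\mu\in\mathcal{M}_\sigma$ with $\supp\hat\mu=Z_{\mathsf{A}}$. Thus $Z_{\mathsf{A}}$ is nonempty and compact, and $\sigma Z_{\mathsf{A}}=Z_{\mathsf{A}}$.
\item
A measure $\mu\in\mathcal{M}_\sigma$ is maximising if and only if $\mu(Z_{\mathsf{A}})=1$.
\item
If $x\in Z_{\mathsf{A}}$ is recurrent, then $\limsup_{n\to\infty}\varrho(\mathsf{A})^{-n}\rho(\cL(x,n))=1$.
\item
All points of $Z_{\mathsf{A}}$ are strongly extremal. If $\vvv\cdot\vvv$ is any extremal norm for $\mathsf{A}$, then $\vvv\cL(x,n)\vvv=\varrho(\mathsf{A})^n$ whenever $x\in Z_{\mathsf{A}}$ and $n\geq1$.
\item
If $z\in\Sigma$ is weakly extremal, then $\frac1n\sum_{i=0}^{n-1}\mathrm{dist}(\sigma^iz,Z_{\mathsf{A}})\to0$ for every metric which induces the topology of $\Sigma$.
\end{enumerate}
\end{theorem}

\emph{Remark}. The step which we believe to be new is Proposition \ref{key}. Seminorms were used in place of extremal norms by Dai \cite{Dai}, who constructs them on $\mathbb{C}^d$; the example at the end of \S\ref{prep} shows why we work on the algebra instead. Once Proposition \ref{key} is available we follow, with some economies, Morris's treatment of the case where an extremal norm exists \cite[Lemma 4.1]{Mo}. In particular, the averaging argument for (i) is adapted from \cite{M1,Mo}, and the limit calculation for (iii) from \cite{Madv,Mo}, although we do not need the theorem on idempotents in compact semigroups which is used there. Part (v) is deduced as in \cite{Mo} from an argument of S.~J.~Schreiber \cite{Sch}.

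The seminorm is constructed in \S\ref{prep} and the theorem is proved in \S\ref{pfs}. Schreiber's argument is given in the appendix. Apart from basic integration theory and the elementary properties of finite-dimensional normed spaces, we assume only Gelfand's formula, the continuity of the spectral radius of a matrix, and the weak-* sequential compactness of the set of Borel probability measures on $\Sigma$.

\section{Preliminaries to the proof of Theorem \ref{struc}}\label{prep}

Dividing every $A_i$ by $\varrho(\mathsf{A})$ does not change the maximising measures, the extremal points or the extremal norms. We therefore assume for the rest of the article that $\varrho(\mathsf{A})=1$, or in other words that
\begin{equation}\label{normal}
\lim_{n\to\infty}\frac1n\log\max_{x\in\Sigma}\|\cL(x,n)\|=0.
\end{equation}
We first restate the definition of a maximising measure.

\begin{lemma}\label{crit}
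Let $\mu\in\mathcal{M}_\sigma$, let $\vvv\cdot\vvv$ be any norm on $\mathbb{C}^d$, and for $n\geq1$ put $a_n:=\int\log\vvv\cL(x,n)\vvv\,d\mu(x)$. The following are equivalent:
\[\textup{(a)}\ \mu\text{ is maximising};\qquad\textup{(b)}\ a_n\geq0\text{ for all }n;\qquad\textup{(c)}\ \inf_{n\geq1}a_n>-\infty.\]
\end{lemma}
\begin{proof}
By \eqref{cocycle} and invariance we have $a_{rn}\leq ra_n$ for all $r,n\geq1$, so (b) and (c) are equivalent. Since (c) does not depend on the norm, we may suppose that the norm is Euclidean. Then $\inf_na_n/n\leq0$ by \eqref{normal}, so this infimum is zero exactly when (b) holds.
\end{proof}

Let $\mathfrak{A}\subseteq\Mat_d(\mathbb{C})$ be the linear span of the matrices $\cL(x,n)$ with $x\in\Sigma$ and $n\geq0$. This is the unital algebra generated by $\mathsf{A}$.

\begin{proposition}\label{key}
There exist a seminorm $q$ on $\mathfrak{A}$ and a constant $C>0$ such that
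\begin{equation}\label{semi}
q(I)=1,\qquad q(BB')\leq q(B)q(B'),\qquad q(B)\leq C\|B\|
\end{equation}
for all $B,B'\in\mathfrak{A}$, and
\begin{equation}\label{one}
q(\cL(x,n))=1\quad\text{for all }x\in Z_{\mathsf{A}}\text{ and }n\geq0.
\end{equation}
If $\vvv\cdot\vvv$ is an extremal norm for $\mathsf{A}$, then we may take $q(B)=\vvv B\vvv$.
\end{proposition}
\begin{proof}
For each $k\geq1$ choose a norm $\|\cdot\|_k$ on $\mathbb{C}^d$ such that $\|A_i\|_k\leq e^{1/k}$ for all $i\in\mathcal{I}$. One such norm is that of Rota and Strang,
\[\|v\|_k:=\sup\left\{e^{-n/k}\|\cL(x,n)v\|\colon x\in\Sigma,\ n\geq0\right\}.\]
This is finite by \eqref{normal}, is at least $\|v\|$, and satisfies $\|A_iv\|_k\leq e^{1/k}\|v\|_k$ because $\cL(x,n)A_i$ is a product of length $n+1$. If an extremal norm is given, we may instead use it for every $k$. Define
\[q(B):=\limsup_{k\to\infty}\|B\|_k.\]
Since $\|\cL(x,n)\|_k\leq e^{n/k}$, we have $q(\cL(x,n))\leq1$ for all $x$ and $n$. These matrices span $\mathfrak{A}$, so $q$ is finite on $\mathfrak{A}$. As a finite upper limit of operator norms, $q$ is a submultiplicative seminorm on $\mathfrak{A}$ with $q(I)=1$. Like every seminorm on a finite-dimensional space, it is continuous and is bounded by a multiple of $\|\cdot\|$. This proves \eqref{semi}.

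Let $\mu$ be maximising and fix $n\geq1$. The functions $g_k(x):=\frac nk-\log\|\cL(x,n)\|_k$ take values in $[0,\infty]$, and $\int g_k\,d\mu\leq\frac nk$ by Lemma \ref{crit}(b). By Fatou's lemma,
\[\int-\log q(\cL(x,n))\,d\mu(x)=\int\liminf_{k\to\infty}g_k\,d\mu\leq\liminf_{k\to\infty}\int g_k\,d\mu=0.\]
The integrand on the left is non-negative, so the closed set $\{x\colon q(\cL(x,n))=1\}$ has full measure and therefore contains $\supp\mu$. This proves \eqref{one}.
\end{proof}

\emph{Remark}. The following example, which is not needed in the proof, shows that $\mathfrak{A}$ can be replaced neither by $\Mat_d(\mathbb{C})$ nor by $\mathbb{C}^d$. Let $E_{ij}$ denote the $2\times2$ matrix units, and take $A_1:=I+E_{12}$ and $A_2:=E_{11}$, so that $\varrho(\mathsf{A})=1$. From $nE_{12}=A_1^n-I$ we obtain $q(E_{12})=0$. Since $\|E_{12}\|_k\|E_{21}\|_k\geq\|E_{11}\|_k\geq1$, it follows that $\|E_{21}\|_k\to\infty$. Similarly, any seminorm on $\mathbb{C}^2$ which is not increased by $A_1$ must vanish on the first coordinate axis. It therefore vanishes on the range of $A_2$, although the sequence $(2,2,\ldots)$ belongs to $Z_{\mathsf{A}}$.

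\section{Proof of the main theorem}\label{pfs}

Write $Z:=Z_{\mathsf{A}}$, and let $q$ and $C$ be given by Proposition \ref{key}.

\begin{proof}[Proof of (i)]
For each $n$ choose $z_n\in\Sigma$ which maximises $\|\cL(\cdot,n)\|$. By \eqref{normal} and Lemma \ref{emp}, any accumulation point of the measures $\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^iz_n}$ is maximising, so $Z$ is nonempty. As a subset of a compact metrisable space, $Z$ contains a dense sequence $(y_j)_{j\geq1}$. Choose maximising measures $\nu_j$ with $y_j\in\supp\nu_j$, and put $\hat\mu:=\sum_{j\geq1}2^{-j}\nu_j\in\mathcal{M}_\sigma$. Each function $\log\|\cL(\cdot,n)\|$ is bounded above and so may be integrated term by term. Hence $\hat\mu$ inherits condition (b) of Lemma \ref{crit} and is maximising. It follows that
\[\supp\hat\mu\subseteq Z\subseteq\overline{\{y_j\colon j\geq1\}}\subseteq\supp\hat\mu.\]
Finally, the closed sets $\sigma^{-1}Z$ and $\sigma Z$ have full $\hat\mu$-measure by invariance. Both therefore contain $Z$, which gives $\sigma Z=Z$.
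\end{proof}

\begin{proof}[Proof of (ii) and (iv)]
By \eqref{semi} and \eqref{one} we have $\|\cL(x,n)\|\geq1/C$ for all $x\in Z$ and $n\geq1$. Thus every point of $Z$ is strongly extremal, and by Lemma \ref{crit}(c) every $\mu\in\mathcal{M}_\sigma$ with $\mu(Z)=1$ is maximising. Conversely, if $\mu$ is maximising then $\mu(Z)\geq\mu(\supp\mu)=1$. The statement about extremal norms is \eqref{one} with $q=\vvv\cdot\vvv$.
\end{proof}

\begin{proof}[Proof of (iii)]
Since $\cL(x,n)^r$ is a product of $rn$ elements of $\mathsf{A}$, Gelfand's formula and \eqref{normal} give $\rho(\cL(x,n))\leq1$ for all $x$ and $n$.

For the lower bound we realise $q$ as an operator norm. By \eqref{semi} the kernel of $q$ is a proper ideal of $\mathfrak{A}$. Let $V$ be the quotient of $\mathfrak{A}$ by this ideal, normed by $q$, and for $B\in\mathfrak{A}$ let $\pi(B)\colon V\to V$ be left multiplication by $B$. The map $\pi$ is linear and multiplicative. The operator norm of $\pi(B)$ is at most $q(B)$ by \eqref{semi}, and evaluating at the class of $I$ shows that it equals $q(B)$. Hence
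\begin{equation}\label{spec}
\rho(\pi(B))=\lim_{r\to\infty}q(B^r)^{\frac1r}\leq\lim_{r\to\infty}\left(C\|B^r\|\right)^{\frac1r}=\rho(B).
\end{equation}

Now let $x\in Z$, and suppose that $\sigma^{n_j}x\to x$ with $n_j\to\infty$. Write $T(y,m):=\pi(\cL(y,m))$, and let $S$ be the closure of $\{T(x,m)\colon m\geq0\}$. By \eqref{one} every element of $S$ has norm $1$. Since $V$ is finite-dimensional, we may pass to a subsequence so that $T(x,n_j)$ converges to some operator $P$. For each $m\geq0$, continuity and \eqref{cocycle} give
\[T(x,m)P=\lim_{j\to\infty}T(\sigma^{n_j}x,m)\,T(x,n_j)=\lim_{j\to\infty}T(x,n_j+m)\in S.\]
Thus $SP\subseteq S$. As $S$ contains the identity, it contains every power of $P$. These powers all have norm $1$, so $\rho(P)=1$. By \eqref{spec} and the continuity of the spectral radius,
\[\rho(\cL(x,n_j))\geq\rho(T(x,n_j))\longrightarrow\rho(P)=1.\qedhere\]
\end{proof}

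\begin{proof}[Proof of (v)]
Put $g:=\mathrm{dist}(\cdot,Z)$ and $\mu_n:=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^iz}$. We must show that the non-negative numbers $\int g\,d\mu_n$ tend to zero. Choose a subsequence along which they tend to their upper limit and $\mu_n$ converges to a measure $\mu$. Lemma \ref{emp}, with $z_n=z$ for all $n$, shows that $\mu$ is maximising. The continuous function $g$ therefore vanishes on $\supp\mu$, and the upper limit is $\int g\,d\mu=0$.
\end{proof}

\emph{Remark}. By (i) and the Poincar\'e recurrence theorem, $Z$ contains a recurrent point. As noted in \cite[\S5]{Mo}, part (iii) then implies the formula $\varrho(\mathsf{A})=\sup_{n\geq1}\max_x\rho(\cL(x,n))^{1/n}$ of M.~A.~Berger and Y.~Wang \cite{BW}; it also implies the sharper form given in \cite[Theorem 2]{Br}. We have used neither result, so the argument above proves both without a reduction to irreducible sets.

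\appendix
\section{A lemma from subadditive ergodic optimisation}

The following is a version of \cite[Lemma 1]{Sch} and \cite[Lemma A.6]{Mo}. We allow the base point to vary, so that the one statement yields both the existence of maximising measures and part (v). We continue to assume that $\varrho(\mathsf{A})=1$, and of the results above we use only Lemma \ref{crit}.

\begin{lemma}\label{emp}
Let $(z_n)$ be a sequence of points of $\Sigma$ such that $\frac1n\log\|\cL(z_n,n)\|\to0$. Then every weak-* accumulation point $\mu$ of the measures $\mu_n:=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^iz_n}$ is maximising.
\end{lemma}
\begin{proof}
For continuous $g$ we have $|\int(g\circ\sigma-g)\,d\mu_n|\leq\frac2n\max|g|$, so $\mu$ is invariant. Fix $m\geq1$ and $\varepsilon>0$, and define the continuous function $h(x):=\log(\varepsilon+\|\cL(x,m)\|)$. Choose $b\geq0$ such that $\|A_i\|\leq e^b$ for all $i\in\mathcal{I}$.

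Let $n\geq2m$ and $0\leq r<m$. The product $\cL(z_n,n)$ consists of the consecutive blocks $\cL(\sigma^iz_n,m)$ with $0\leq i\leq n-m$ and $i\equiv r\pmod m$, together with fewer than $m$ further factors at each end. Hence $\log\|\cL(z_n,n)\|$ is at most $2mb$ plus the sum of $h(\sigma^iz_n)$ over these $i$. Adding these inequalities over $r$ gives
\[m\log\|\cL(z_n,n)\|\leq2m^2b+\sum_{i=0}^{n-m}h(\sigma^iz_n)\leq2m^2b+m\max|h|+n\int h\,d\mu_n.\]
Dividing by $n$ and passing to the limit along a subsequence on which $\mu_n\to\mu$, we obtain $\int h\,d\mu\geq0$. As $\varepsilon$ decreases to $0$, monotone convergence yields $\int\log\|\cL(x,m)\|\,d\mu(x)\geq0$. This holds for every $m$, so $\mu$ is maximising by Lemma \ref{crit}.
\end{proof}

\end{document}
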